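\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cay}{Cay}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\frJ}{\mathfrak J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Multipliers and quantum isomorphism problem]{Multipliers of a circulant S-ring\\ and quantum isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two graphs are quantum isomorphic if their adjacency matrices are intertwined by a magic unitary. In general this relation is weaker than isomorphism, and it is undecidable. We solve the quantum isomorphism problem for circulant graphs: two such graphs, of any order, are quantum isomorphic only if they are isomorphic. The proof attaches to a quantum isomorphism a system of congruences for the multipliers of a Schur ring, and extracts a solution from a product of operators taken along a maximal chain of subgroups. It follows that quantum isomorphism of circulant graphs can be tested in polynomial time, and that undirected circulant graphs are distinguished from each other by homomorphism counts from planar graphs. We also construct a circulant graph that is quantum isomorphic to a non-circulant one.
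\end{abstract}

\maketitle

\section{Introduction}

A \emph{magic unitary} is a square matrix $u=(u_{xy})$ whose entries are projections in a nonzero unital $C^*$-algebra and sum to~$1$ in every row and every column. Distinct entries of a row, or of a column, are then orthogonal. Two graphs (directed or not) with adjacency matrices $M$ and $M'$ are \emph{quantum isomorphic} if
\begin{equation}\label{qiso}
Mu=uM'
\end{equation}
for some magic unitary~$u$. The magic unitaries with scalar entries are the permutation matrices, so isomorphic graphs are quantum isomorphic. The quantum isomorphism problem for a class of graphs asks when two members of the class are quantum isomorphic.\medskip

The notion arose in the theory of nonlocal games~\cite{AMR}; its form~\eqref{qiso} is taken from~\cite{LMR}. It was shown in~\cite{AMR} that quantum isomorphic graphs need not be isomorphic, and that the problem is undecidable for the class of all graphs. High regularity does not prevent this phenomenon: non-isomorphic quantum isomorphic pairs occur among strongly regular graphs~\cite{Sch} and among Hadamard graphs~\cite{CM}. A combinatorial meaning of the notion was found by Man\v{c}inska and Roberson~\cite{MR}: two undirected graphs are quantum isomorphic if and only if they admit the same number of homomorphisms from each planar graph.\medskip

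We are concerned with \emph{circulant} graphs, i.e. those isomorphic to Cayley graphs of finite cyclic groups. Their quantum automorphisms have been studied for twenty years, mostly for prime or small orders~\cite{BBC,Cha,Mar}. The classical isomorphism problem for them was solved in~\cite{EP04} and~\cite{Muz} by means of Schur rings (S-rings). To our knowledge, the quantum isomorphism problem has remained open, and the best available result comes from the fact that quantum isomorphic graphs are not distinguished by the $2$-dimensional Weisfeiler--Leman algorithm~\cite{LMR}. That fact settles the problem when the S-ring of one of the graphs is separable, for instance when the order is a prime power~\cite{EP17}. However, Wu, Ren and Ponomarenko~\cite{WRP} proved that no fixed dimension of this algorithm distinguishes all circulant graphs, even of square-free order. Our main result solves the problem for all orders.

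\begin{theorem}\label{main}
Two circulant graphs, directed or not, are quantum isomorphic if and only if they are isomorphic.
\end{theorem}

Isomorphism of circulant graphs given by their adjacency matrices can be tested in polynomial time~\cite{EP04}. Together with the theorem of Man\v{c}inska and Roberson this gives the following statement.

\begin{corollary}\label{planar}
Quantum isomorphism of circulant graphs can be tested in polynomial time. Two undirected circulant graphs are isomorphic if and only if they admit the same number of homomorphisms from each planar graph.
\end{corollary}

One may ask whether it is enough in Theorem~\ref{main} to assume that one of the two graphs is circulant. The answer is negative.

\begin{theorem}\label{example}
There is an undirected circulant graph of order $2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$ that is quantum isomorphic to a non-circulant graph. The entries of the magic unitary can be taken to be $8\times 8$ matrices.
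\end{theorem}

Let us outline the proof of Theorem~\ref{main}. We use the idea by which Evdokimov and Ponomarenko solved the schurity problem for circulant S-rings~\cite{EP16}. They described the relevant similarities of the coset closure of an S-ring by \emph{multipliers}, which are compatible families of automorphisms of sections of the underlying group. In this way the existence of a permutation with prescribed properties becomes the consistency of a modular linear system. In our setting a magic unitary determines an S-ring~$\cA$ over a cyclic group~$G$. It also determines a coset $C_R$ in the automorphism group of every section $R$ on which $\cA$ is cyclotomic with trivial radical. The two graphs are isomorphic as soon as some multiplier $m$ satisfies
\begin{equation}\label{system}
m_R\in C_R\quad\text{for all such sections } R
\end{equation}
(Theorem~\ref{lifting}).\medskip

The magic unitary supplies a kind of operator solution of~\eqref{system}. For a general linear system this does not imply consistency, and indeed the examples in~\cite{AMR} come from inconsistent systems having operator solutions. The new point is that system~\eqref{system} is organized by the lattice of $\cA$-subgroups. We attach an operator to each section and each possible value of the multiplier on it, and multiply these operators along a maximal chain of $\cA$-subgroups. The factors need not commute, but the product does not depend on the chain (Lemma~\ref{chain}). It is nonzero for some choice of the values. Since any given section lies on some chain, this one choice is compatible with all the conditions at once. To deal with higher prime powers we prove that the magic unitary acts on the corresponding sections by affine maps (Theorem~\ref{affine}), and solve the system one Sylow component at a time. No information on quantum automorphisms of graphs of prime order is needed.\medskip

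Section~\ref{s2} contains the background on S-rings, including the only external result used in the proofs of Theorems~\ref{main} and~\ref{example}. The S-ring of a magic unitary is constructed in Section~\ref{s3}, and its multipliers are studied in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} treat affine actions and products along chains, respectively. Theorems~\ref{main} and~\ref{example} are proved in Sections~\ref{s7} and~\ref{s8}.\medskip

{\bf Notation.}
The ring of integers modulo $k$ and its group of units are denoted by $\mZ_k$ and $\mZ_k^*$. The latter is identified with the automorphism group of any cyclic group of order~$k$.

Throughout, $G$ is an additive cyclic group of order~$n$. The Sylow $p$-subgroup of $U\le G$ is denoted by~$U_p$. We identify $G_p$ with $\mZ_{|G_p|}$.

For $U\le G$ we denote by $g_U$ the generator of $U$ whose $p$-component equals $|G_p:U_p|$ for every prime~$p$.

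For $X\subset G$ we set $\rad(X)=\{g\in G:\ X+g=X\}$ and $mX=\{mx:\ x\in X\}$.

A subset of a section $S=U/L$ is identified with its preimage in~$U$. The section $U_p/L_p$ of $G_p$ is denoted by~$S_p$.

We write $U'/L'\preceq U/L$, and speak of a subsection, if $L\le L'\le U'\le U$.

\section{S-rings}\label{s2}

\subsection{Definitions}
We regard the group ring $\mZ G$ as the ring of integer-valued functions on $G$ under convolution, and identify a subset of $G$ with its characteristic function. A subring $\cA$ of $\mZ G$ is an \emph{S-ring} if it is spanned by the classes of a partition of $G$ which contains $\{0\}$ and is invariant under negation. These classes are the \emph{basic sets}, and their number is the \emph{rank} of~$\cA$. Unions of basic sets are called \emph{$\cA$-sets}, and subgroups that are $\cA$-sets are called \emph{$\cA$-groups}. The $\cA$-groups form a sublattice of the subgroup lattice of~$G$; in particular, this sublattice is modular. It contains $\langle X\rangle$ and $\rad(X)$ for every $\cA$-set~$X$.

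If $L\le U$ are $\cA$-groups, then $S=U/L$ is an \emph{$\cA$-section}. The images of the basic sets contained in $U$ are the basic sets of an S-ring $\cA_S$ over~$S$. We call $S$ \emph{primitive} if $L\ne U$ and there is no $\cA$-group strictly between $L$ and~$U$.

The S-ring $\cA$ is \emph{cyclotomic} if its basic sets are the orbits of a group $K\le\mZ_n^*$. Such an S-ring has \emph{trivial radical} if $\rad(Kg)=0$ for a generator $g$ of~$G$. The basic sets of a \emph{tensor product} of S-rings are the Cartesian products of the basic sets of the factors. Finally, $\cA$ is a \emph{proper generalized wreath product} if there are $\cA$-groups $0<L\le U<G$ such that $L\le\rad(X)$ for every basic set $X$ outside~$U$.

\subsection{Tight sections}
The following theorem belongs to the structure theory of Leung and Man~\cite{LM}. For this formulation see \cite[Corollaries~5.5 and~6.4]{EP03} or \cite[Theorem~5.2]{EP16}.

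\begin{theorem}\label{LeungMan}
An S-ring over a cyclic group is either a proper generalized wreath product, or the tensor product of a cyclotomic S-ring with trivial radical (possibly over the trivial group) and $r\ge 0$ S-rings of rank~$2$.\qed
\end{theorem}

We say that an $\cA$-section $R$ is \emph{tight} if $\cA_R$ is cyclotomic with trivial radical. The corresponding subgroup of $\mZ_{|R|}^*$ is denoted by~$K_R$. Every subgroup of a tight section is $K_R$-invariant, and hence is an $\cA$-group.

\begin{lemma}\label{basic}
Let $X$ be a basic set of $\cA$, and let $U=\langle X\rangle$ and $L=\rad(X)$. Then $U/L$ is a direct sum of $\cA$-sections $U_0/L,\ldots,U_r/L$ such that $R=U_0/L$ is tight and
$$
X=X_0+(U_1\setminus L)+\cdots+(U_r\setminus L),
$$
where $X_0$ is the $K_R$-orbit of a generator of~$R$.
\end{lemma}
\begin{proof}
The image of $X$ in $S=U/L$ is a basic set of $\cA_S$ that generates $S$ and has trivial radical. So $\cA_S$ is not a proper generalized wreath product, and it decomposes as in Theorem~\ref{LeungMan}. The image of $X$ is a product of basic sets of the factors, and each of these sets generates the corresponding group.
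\end{proof}

\section{Magic unitaries}\label{s3}

From here to the end of Section~\ref{s6}, $u$ is a magic unitary with rows and columns indexed by~$G$, such that $u_{00}\ne 0$.

\subsection{The associated S-ring}
For $\alpha\in\mZ G$ let $M(\alpha)$ be the matrix with $(x,x')$-entry $\alpha(x'-x)$. Thus $M(X)$ is the adjacency matrix of the Cayley graph $\cay(G,X)$. The next lemma combines an argument from~\cite{LMR} with Schur's proof of his theorem on multipliers.

\begin{lemma}\label{sring}
There are an S-ring $\cA$ over $G$ and a mapping $X\mapsto X^\varphi$ from the $\cA$-sets to the subsets of $G$ with the following properties:
\begin{enumerate}
\item for $X,X'\subset G$ we have $M(X)u=uM(X')$ if and only if $X$ is an $\cA$-set and $X'=X^\varphi$,
\item if $u_{xy}u_{x'y'}\ne0$ and $X$ is an $\cA$-set, then $x'-x\in X\Leftrightarrow y'-y\in X^\varphi$,
\item $\varphi$ preserves cardinalities, Boolean operations and sums of sets, and fixes every $\cA$-group,
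\item if $X$ is an $\cA$-set and $m$ is coprime to $n$, then $mX$ is an $\cA$-set and $(mX)^\varphi=m(X^\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of pairs $(\alpha,\alpha')\in\mZ G\times\mZ G$ with $M(\alpha)u=uM(\alpha')$. It is a ring under convolution, and it contains $(\{0\},\{0\})$ and $(G,G)$. Since $u$ is invertible, $\alpha$ determines~$\alpha'$. The defining equation says that
$$
\sum_{x'}\alpha(x'-x)u_{x'y'}=\sum_y\alpha'(y'-y)u_{xy}\quad\text{for all } x,y'.
$$
Multiplying it by $u_{xy}$ on the left and by $u_{x'y'}$ on the right, we obtain
\begin{equation}\label{pairs}
\bigl(\alpha(x'-x)-\alpha'(y'-y)\bigr)\,u_{xy}u_{x'y'}=0\quad\text{for all } x,y,x',y'.
\end{equation}
Conversely, summation of~\eqref{pairs} over $x'$ and $y$ returns the defining equation. It follows that $\Phi$ is closed under the pointwise product and under composition with any mapping $\mZ\to\mZ$. Taking adjoints in~\eqref{pairs} shows that it is also closed under negation of the argument. Therefore the sets occurring as first components of pairs in $\Phi$ form a Boolean algebra invariant under negation. Its atoms span the ring $\cA$ of all first components, so $\cA$ is an S-ring. For an $\cA$-set $X$ the second component is again a set, which we denote by~$X^\varphi$. This proves (1) and (2), and shows that $\varphi$ preserves Boolean operations.

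Convolution with $(G,G)$ gives $|X^\varphi|=|X|$. Sums are preserved because $X+Y$ is the support of the convolution of $X$ and~$Y$. So the image of an $\cA$-group is a subgroup of the same order, and (3) follows since $G$ is cyclic. It suffices to prove (4) for a prime~$m$. Then the $m$th convolution power of any set $Y$ is congruent to the set $mY$ modulo~$m$. Taking the $m$th power of $(X,X^\varphi)$ and replacing all values by their remainders modulo~$m$, we see that $(mX,m(X^\varphi))\in\Phi$.
\end{proof}

In what follows $\cA$ and $\varphi$ are as in Lemma~\ref{sring}.

\begin{lemma}\label{coset}
For every tight section $R$ there is a coset $C_R$ of $K_R$ in $\mZ_{|R|}^*$ such that $(K_Rz)^\varphi=C_Rz$ for all generators $z$ of~$R$.
\end{lemma}
\begin{proof}
Fix a generator~$z$. By statement~(3) of Lemma~\ref{sring}, the set $(K_Rz)^\varphi$ is a subset of $R$ that consists of $|K_R|$ generators. Every automorphism of $R$ is the multiplication by an integer coprime to~$n$. So by statement~(4) this set is $K_R$-invariant, and hence equals $C_Rz$ for some coset~$C_R$. The same statement shows that $C_R$ does not depend on~$z$.
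\end{proof}

\subsection{Restriction to a section}
Let $H$ be an $\cA$-group. Since $M(H)u=uM(H)$, we can set
$$
u^H_{xy}=\sum_{y'\in y+H}u_{xy'}=\sum_{x'\in x+H}u_{x'y},\qquad e_H=u^H_{00}.
$$
The projection $u^H_{xy}$ depends only on the cosets $x+H$ and $y+H$. For an $\cA$-section $S=U/L$ the projections $u^L_{xy}$ with $x,y\in S$ form a magic unitary over an algebra with identity~$e_U$. By Lemma~\ref{sring}, for every $\cA$-set $X$ with $X+H=X$ we have
\begin{equation}\label{quot}
u^H_{xy}u^H_{x'y'}\ne 0\quad\Longrightarrow\quad\bigl(x'-x\in X\ \Leftrightarrow\ y'-y\in X^\varphi\bigr).
\end{equation}
If $N$ is another $\cA$-group, then the orthogonality of the entries in row $x$ gives
\begin{equation}\label{meet}
u^H_{xy}u^N_{xy}=u^{H\cap N}_{xy}=u^N_{xy}u^H_{xy}.
\end{equation}
Inside $H+N$ every coset of $H$ meets every coset of~$N$. Therefore
\begin{equation}\label{commute}
u^H_{xy}u^N_{x'y'}=u^N_{x'y'}u^H_{xy}\quad\text{for all } x,y,x',y'\in H+N.
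\end{equation}

Given an $\cA$-section $S=U/L$ and an integer $m$, set
$$
T_S(m)=u^L_{g,mg}\,e_L,\quad\text{where } g=g_U.
$$
If $u$ is a permutation matrix, then $T_S(m)$ equals $1$ or $0$ according to whether or not the permutation multiplies the chosen generator of $S$ by~$m$. In general, $T_S(m)$ depends only on $m$ modulo~$|S|$, and
\begin{equation}\label{total}
e_UT_S(m)=T_S(m)=T_S(m)e_L,\qquad \sum_{m\in\mZ_{|S|}}T_S(m)=e_L.
\end{equation}

\begin{lemma}\label{diamond}
Let $H$ and $N$ be $\cA$-groups, $U=H+N$ and $L=H\cap N$. Then for all integers $m$, $m_1$ and $m_2$ we have
\begin{enumerate}
\item $T_{U/L}(m)=T_{U/H}(m)\,T_{H/L}(m)$,
\item $T_{U/H}(m_1)\,T_{H/L}(m_2)=T_{U/N}(m_2)\,T_{N/L}(m_1)$.
\end{enumerate}
Moreover, $(U/H)_p=(N/L)_p$ for every prime $p$ dividing $|U/H|=|N/L|$.
\end{lemma}
\begin{proof}
The cyclic group $U/L$ is the direct sum of $H/L$ and $N/L$, so the orders of these two groups are coprime. This gives the last statement. It also shows that for every prime $p$ either $H_p=U_p$ or $N_p=U_p$. Hence $g_H\equiv g\pmod N$, where $g=g_U$. By~\eqref{meet} we obtain
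$$
T_{H/L}(m)=e_H\,u^N_{g,mg}\,e_He_N.
$$
Using~\eqref{commute} and then~\eqref{meet}, we conclude that
$$
T_{U/H}(m)\,T_{H/L}(m)=u^H_{g,mg}u^N_{g,mg}\,e_He_N=T_{U/L}(m).
$$
This proves~(1). To prove~(2), choose $m$ congruent to $m_1$ modulo $|U/H|$ and to $m_2$ modulo $|U/N|$. Then both sides equal $T_{U/L}(m)$ by~(1).
\end{proof}

\section{Multipliers}\label{s4}

Denote by $\frJ$ the set of all nontrivial subsections of the sections $R_p$, where $R$ is tight and $p$ is a prime. The following definition adapts the one in~\cite{EP16}.

\begin{definition}
A multiplier is a family $m=\{m_J\}_{J\in\frJ}$ with $m_J\in\mZ_{|J|}^*$, such that
$$
m_J\equiv m_{J'}\pmod{|J'|}\quad\text{whenever } J'\preceq J.
$$
For a tight section $R$ we denote by $m_R$ the element of $\mZ_{|R|}^*$ congruent to $m_{R_p}$ modulo $|R_p|$ for all primes $p$ dividing~$|R|$.
\end{definition}

The multipliers form an abelian group, and $m\mapsto m_R$ is a homomorphism. The next theorem is a form of the principle, established for quasidense S-rings in~\cite{EP16,EP17}, that multipliers are induced by isomorphisms. We give a direct proof for all circulant S-rings by using the digitwise mappings of Muzychuk~\cite{Muz}.

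\begin{theorem}\label{lifting}
Suppose that there is a multiplier $m$ such that $m_R\in C_R$ for all tight sections~$R$. Then there is a permutation $f$ of $G$ that is an isomorphism from $\cay(G,X)$ onto $\cay(G,X^\varphi)$ for every $\cA$-set~$X$.
\end{theorem}
\begin{proof}
Let $|G_p|=p^k$. For $0\le i<k$ choose an integer $a_i$ representing $m_J$, where $J$ is the largest section in $\frJ$ with numerator $p^iG_p$. If there is no such section, set $a_i=1$. Define
$$
f_p\Bigl(\sum_i x_ip^i\Bigr)=\sum_i a_ix_ip^i,\qquad 0\le x_i<p.
$$
Suppose that $x'-x$ generates $p^iG_p$ with $i<k$. Then $i$ is the lowest position in which the digits of $x$ and $x'$ differ. Therefore
$$
f_p(x')-f_p(x)=\sum_{j\ge i}a_j(x'_j-x_j)p^j
$$
also generates $p^iG_p$. In particular, $f_p$ is a permutation. If $J=p^iG_p/p^hG_p$ belongs to~$\frJ$, then so does $p^jG_p/p^hG_p$ for $i\le j<h$, and $a_j\equiv m_J\pmod{p^{h-j}}$. Hence
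\begin{equation}\label{digit}
f_p(x')-f_p(x)\equiv m_J(x'-x)\pmod{p^h}.
\end{equation}

Let $f$ act on each $p$-component as~$f_p$. Take a basic set $X$ and write it as in Lemma~\ref{basic}. By Lemma~\ref{sring},
$$
X^\varphi=X_0^\varphi+(U_1\setminus L)+\cdots+(U_r\setminus L).
$$
Let $d=x'-x\in X$ and $d'=f(x')-f(x)$. These two elements generate the same subgroup. So $d'\in U$, and the components of $d'$ in $U_1/L,\ldots,U_r/L$ are nonzero. The component $z$ of $d$ in $R$ is a generator, and $X_0=K_Rz$. For a prime $p$ dividing $|R|$ we have $R_p=U_p/L_p$, and the $p$-component of $d$ generates~$U_p$. By~\eqref{digit} the component of $d'$ in $R$ is thus $m_Rz$, which lies in $C_Rz=X_0^\varphi$. We have proved that $d'\in X^\varphi$. Since the basic sets form a partition of $G$, and so do their images, the theorem follows.
\end{proof}

\section{Affine action on tight sections}\label{s5}

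In this section $R=U/L$ is a tight section and $p$ is a prime such that $|R_p|=p^k$ with $k\ge 2$. Let $P=U/H$ be the quotient of $R$ of order~$p^k$. We identify $P$ with $\mZ_{p^k}$ so that $g_U$ corresponds to~$1$, and set
$$
v_{xy}=u^H_{xy},\qquad F_{a,c}=v_{0,a}\,v_{1,a+c}\qquad(x,y,a,c\in P).
$$

\begin{theorem}\label{affine}
The elements $F_{a,c}$ are pairwise orthogonal idempotents, and
$$
v_{xy}=\sum_{a+cx=y}F_{a,c}\quad\text{for all } x,y\in P.
$$
\end{theorem}
\begin{proof}
It suffices to verify that
\begin{equation}\label{line}
F_{a,c}\,v_{x,a+cx}=F_{a,c}\quad\text{for all } a,c,x\in P.
\end{equation}
Indeed, then $F_{a,c}v_{xy}=0$ for $y\ne a+cx$. This gives the first statement, and the second follows because $\sum_{a,c}F_{a,c}=e_U$.

Let $\cB$ be the algebra with identity $e_U$ generated by the elements~$v_{xy}$, and let $N/L$ be the Sylow $p$-subgroup of~$R$. Consider the elements
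$$
Y=u^N_{0,s}\,u^N_{g,t},\qquad s,t\in U/N,
$$
where $g=g_U$. They commute with $\cB$ by~\eqref{commute}, and their sum is~$e_U$. So the sets $\{b\in\cB:\ bY=0\}$ are two-sided ideals of $\cB$ with zero intersection. We may therefore fix $s$ and $t$, and prove~\eqref{line} in the quotient of $\cB$ by the corresponding ideal. From now on all computations take place in this quotient.

Let $D\subset\mZ_{p^k}^*$ consist of the residues of those $c\in C_R$ for which $cg=t-s$ in $U/N$. Write $R=P\times U/N$. By~\eqref{meet} and~\eqref{commute},
$$
v_{xy}v_{x'y'}Y=u^L_{(x,0),(y,s)}\,u^L_{(x',g),(y',t)}.
$$
Together with~\eqref{quot} and Lemma~\ref{coset} this gives the following rule.
\begin{itemize}
\item[$(*)$] If $v_{xy}v_{x'y'}\ne0$, then $x'-x$ and $y'-y$ have the same additive order. If, in addition, $x'-x$ is a unit, then $y'-y\in D(x'-x)$.
\end{itemize}
In particular, $F_{a,c}=0$ for $c\notin D$. So we fix $a\in P$ and $c\in D$, and abbreviate $v_x=v_{x,a+cx}$ and $F=F_{a,c}=v_0v_1$.

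The set $D$ is a coset of the group $K\le\mZ_{p^k}^*$ formed by the elements of $K_R$ that act trivially on~$U/N$. We have $1+p^{k-1}\notin K$, for otherwise the $K_R$-orbit of a generator would be a union of cosets of the subgroup of order~$p$.\medskip

\emph{Case 1: $p$ is odd.} The units congruent to $1$ modulo $p$ form a cyclic $p$-group, whose subgroup of order $p$ is generated by $1+p^{k-1}$. So this group meets $K$ trivially, and the elements of $D$ are distinct modulo~$p$. Let $x$ be a unit and $z\in pP$. Since $pP$ is an $\cA$-group,
$$
\sum_{y\in a+pP}v_{0,y}=\sum_{y\in a+pP}v_{z,y}.
$$
Multiply this equality by $v_x$ on the left or on the right. By $(*)$, each nonzero term corresponds to an element of $D$ congruent to $c$ modulo~$p$, i.e. to $c$ itself. Thus
\begin{equation}\label{shift}
v_xv_0=v_xv_z\quad\text{and}\quad v_0v_x=v_zv_x.
\end{equation}
The same holds with $c$ replaced by any $c'\in D$. Since $k\ge2$, we have $c'p\ne cp$ for $c'\ne c$. Therefore
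$$
v_pv_0=\sum_{c'\in D}v_p\,v_{0,a}\,v_{x,a+c'x}=\sum_{c'\in D}v_p\,v_{p,a+c'p}\,v_{x,a+c'x}=v_pv_x=v_0v_x.
$$
The left-hand side does not depend on~$x$. Hence $F=v_0v_x=v_pv_0$, and so $Fv_x=F$ and $Fv_0=F$. Finally, $Fv_z=v_0v_1v_z=v_0v_1v_0=F$ by~\eqref{shift}. This proves~\eqref{line}.\medskip

\emph{Case 2: $p=2$.} We claim that
\begin{equation}\label{step}
v_xv_{x+1}=v_xv_{x+1}v_{x+2}\quad\text{for all } x\in P.
\end{equation}
This implies that $F=v_0v_1\cdots v_x$ for every integer $x\ge 1$, and~\eqref{line} follows.

To prove the claim, set $y=a+cx$. By $(*)$,
$$
v_xv_{x+1}=\sum_{c'\in D}v_{x,y}\,v_{x+1,y+c}\,v_{x+2,y+c+c'}.
$$
So we must show that the terms with $c'\ne c$ vanish, and we may assume that $K\ne1$. Then $k\ge 3$, and $K$ meets trivially the cyclic group of units congruent to $1$ modulo~$4$. Hence $K=\{1,\kappa\}$ with $\kappa\equiv 3\pmod 4$, and $c'=\kappa c$. Now we use the common neighbor argument familiar from the study of quantum automorphisms of cycles. Since $4$ divides $c+c'$, rule $(*)$ gives
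$$
0=v_{x,y}\,v_{x+2,y+c+c'}=\sum_{z\in P}v_{x,y}\,v_{x+z,y+c}\,v_{x+2,y+c+c'}.
$$
By the same rule, a term of this sum is zero unless both $z$ and $2-z$ belong to~$K$. As $\kappa\not\equiv 1\pmod{2^{k-1}}$, this leaves only $z=1$. So the term with $z=1$ is zero too, which proves~\eqref{step}.
\end{proof}

\begin{corollary}\label{slopes}
In the above notation the following statements hold:
\begin{enumerate}
\item if $S'\preceq S\preceq P$ and $S=U_1/L_1$, then $T_{S'}(m)\,e_{L_1}=\sum_{m'}T_S(m')$, where $m'$ runs over the elements of $\mZ_{|S|}$ congruent to $m$ modulo~$|S'|$,
\item if $S_1,\ldots,S_r\preceq P$ have order $p$ and $T_{S_1}(m_1)\cdots T_{S_r}(m_r)\ne0$, then $m_1\equiv\cdots\equiv m_r\pmod p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The chosen generator of the section $S=p^iP/p^jP$ is~$p^i$. So by Theorem~\ref{affine} the element $T_S(m)$ is the sum of all $F_{a,c}$ with $a\in p^jP$ and $c\equiv m\pmod{|S|}$. Likewise, $e_{L_1}$ is the sum of all $F_{a,c}$ with $a\in L_1/H$. Both statements follow from the orthogonality of the~$F_{a,c}$.
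\end{proof}

\section{Products along chains}\label{s6}

In this section we fix a prime $\ell$, not necessarily dividing~$n$, and solve the $\ell$-part of system~\eqref{system}.

\begin{theorem}\label{local}
There is a multiplier $m$ such that for every tight section $R$, the element $m_R$ is the product of an element of $C_R$ and an element of $\mZ_{|R|}^*$ of order coprime to~$\ell$.
\end{theorem}

The proof is given in Subsection~\ref{s62}, after three lemmas.

\subsection{Independence of the chain}
A \emph{labeling} $\mu$ assigns a residue $\mu(J)\in\mZ_q$ to each section $J$ of order $q$ of the group $G_q$, for all primes $q\ne\ell$. Given a labeling and a primitive $\cA$-section $S=U/L$, set
$$
W_S=\begin{cases}
T_S(\mu(S_q))&\text{if $|S|=q$ is a prime other than $\ell$,}\\
e_L&\text{otherwise.}
\end{cases}
$$
For an arbitrary $\cA$-section $S=U/L$ take a maximal chain of $\cA$-groups $U=H_0>H_1>\cdots>H_r=L$, and set
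\begin{equation}\label{W}
W_S=W_{H_0/H_1}W_{H_1/H_2}\cdots W_{H_{r-1}/H_r}.
\end{equation}
For $r=0$ we set $W_S=e_U$. We write $W_U$ instead of $W_{U/0}$. Note that $W_S=e_L$ if $|S|$ is a power of~$\ell$.

\begin{lemma}\label{chain}
The product~\eqref{W} does not depend on the chain. Moreover, there is a labeling for which $W_G\ne0$.
\end{lemma}
\begin{proof}
We use induction on~$|S|$. Let $H$ and $N$ be the second terms of two maximal chains; we may assume that $H\ne N$. Then $U=H+N$, and by modularity the sections $H/(H\cap N)$ and $N/(H\cap N)$ are primitive. We have
$$
W_{U/H}W_{H/(H\cap N)}=W_{U/N}W_{N/(H\cap N)}.
$$
Indeed, this is statement~(2) of Lemma~\ref{diamond}, in which each of $m_1$ and $m_2$ is either set equal to the label or summed over all residues, see~\eqref{total}. The labels on the two sides agree by the last statement of that lemma. Multiplying by $W_{(H\cap N)/L}$ and using induction, we get $W_{U/H}W_{H/L}=W_{U/N}W_{N/L}$, as required.

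Now fix a maximal chain from $G$ to~$0$. Different factors of $W_G$ involve different labels. By~\eqref{total}, the sum of $W_G$ over all values of the labels involved equals $e_{H_1}\cdots e_{H_r}=u_{00}\ne0$. So one of the summands is nonzero.
\end{proof}

From now on we fix a labeling with $W_G\ne0$. For every $\cA$-section $S=U/L$ we have
\begin{equation}\label{factor}
W_G=W_{G/U}W_SW_L,
\end{equation}
and hence $W_S\ne0$. If $|S|>1$ is a power of~$\ell$, we set
$$
V_S(m)=W_{G/U}\,T_S(m)\,W_L.
$$
By~\eqref{total} and~\eqref{factor}, the sum of $V_S(m)$ over $m\in\mZ_{|S|}$ equals~$W_G$.

\begin{lemma}\label{move}
The element $V_S(m)$ depends only on $m$ and~$S_\ell$.
\end{lemma}
\begin{proof}
Let $S=U/L$ and $S'=U'/L'$ be $\cA$-sections of $\ell$-power order with $S^{}_\ell=S'_\ell$. Comparing both of them with $(U\cap U')/(L\cap L')$, we may assume that $U=U'+L$ and $L'=U'\cap L$. Take a maximal chain of $\cA$-groups $L=L_0>\cdots>L_r=L'$, and set $U_i=U'+L_i$. By modularity the $U_i$ form a maximal chain from $U$ to~$U'$, and
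$$
U_i=L_i+U_{i+1},\qquad L_{i+1}=L_i\cap U_{i+1}.
$$
As in the previous proof, Lemma~\ref{diamond} gives
$$
T_{U_i/L_i}(m)\,W_{L_i/L_{i+1}}=W_{U_i/U_{i+1}}\,T_{U_{i+1}/L_{i+1}}(m).
$$
Thus $T_S(m)W_{L/L'}=W_{U/U'}T_{S'}(m)$. It remains to multiply by $W_{G/U}$ on the left and by $W_{L'}$ on the right.
\end{proof}

Let $J\in\frJ$, say $J\preceq R_p$ with $R$ tight. Then $J=S_p$ for a unique subsection $S$ of the quotient of $R$ of order~$|R_p|$. This $S$ is an $\cA$-section, and we say that it \emph{represents} $J$ in~$R$. For $p=\ell$, Lemma~\ref{move} allows us to set $V_J(m)=V_S(m)$.

\begin{lemma}\label{marginal}
Let $J'\preceq J$ be sections in $\frJ$ of $\ell$-power order. Then $V_{J'}(m)=\sum_{m'}V_J(m')$, where $m'$ runs over the elements of $\mZ_{|J|}$ congruent to $m$ modulo~$|J'|$.
\end{lemma}
\begin{proof}
We may assume that $J'\ne J$, so that $|J|\ge\ell^2$. Let $S=U/L$ and $S'=U'/L'$ represent $J$ and $J'$ in the same tight section. Then $W_{U/U'}=e_{U'}$ and $W_{L'/L}=e_L$. Therefore
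$$
V_{J'}(m)=W_{G/U}\,T_{S'}(m)\,e_L\,W_L,
$$
and statement~(1) of Corollary~\ref{slopes} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}\label{s62}
First we define $m_J$ for $J\in\frJ$ of order~$\ell^k$. For $0\le i\le k$ and an integer $a$, let $V_J^i(a)$ be the sum of $V_J(m')$ over all $m'\in\mZ_{|J|}$ congruent to $a$ modulo~$\ell^i$. Set $a_0=0$; then $V_J^0(a_0)=W_G\ne0$. For $i\ge 1$ let $a_i$ be the least nonnegative integer such that
$$
a_i\equiv a_{i-1}\pmod{\ell^{i-1}}\quad\text{and}\quad V_J^i(a_i)\ne0.
$$
It exists because the nonzero element $V_J^{i-1}(a_{i-1})$ is a sum of elements $V_J^i(a)$ with $a\equiv a_{i-1}\pmod{\ell^{i-1}}$. Set $m_J=a_k$. Then
\begin{equation}\label{nonzero}
V_J(m_J)\ne0.
\end{equation}
In particular, $T_S(m_J)\ne0$ for a section $S$ representing~$J$. Applying~\eqref{quot} to the maximal subgroup of~$S$, we see that $m_J$ is a unit. If $J'\preceq J$, then $V^i_{J'}=V^i_J$ for $\ell^i\le|J'|$ by Lemma~\ref{marginal}. So the same integers $a_i$ are chosen for $J'$ as for~$J$, and $m_J\equiv m_{J'}\pmod{|J'|}$.\medskip

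Next let $|J|$ be a power of a prime $q\ne\ell$, and let $S$ represent~$J$. Since $W_S\ne0$, all subsections of $J$ of order $q$ have the same label~$a$. This is obvious for $|J|=q$, and otherwise follows from statement~(2) of Corollary~\ref{slopes}. Moreover, $a\ne0$, because for a nontrivial section $S'$ the element $T_{S'}(0)$ is a product of two distinct entries of one column, and so vanishes. Set
$$
m_J=a^{|G_q|}\bmod |J|.
$$
This unit does not depend on the integer chosen to represent~$a$, and is congruent to $a$ modulo~$q$. Subsections of $J$ give the same~$a$. Thus $m=\{m_J\}$ is a multiplier.\medskip

Finally, let $R=U/L$ be a tight section. Denote by $d$ the product of $|R_\ell|$ and the distinct primes $q\ne\ell$ dividing~$|R|$. Let $U/N$ and $U/H$ be the quotients of $R$ of orders $d$ and $|R_\ell|$, respectively. For each of these primes $q$, the label of $(H/N)_q\preceq R_q$ is congruent to $m_R$ modulo~$q$. Since all subgroups of $R$ are $\cA$-groups, repeated use of statement~(1) of Lemma~\ref{diamond} gives
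$$
T_{U/N}(m_R)=T_{U/H}(m_R)\,W_{H/N}.
$$
It follows that $W_{G/U}T_{U/N}(m_R)W_N$ equals $V_{R_\ell}(m_{R_\ell})$ if $\ell$ divides~$|R|$, and equals $W_G$ otherwise. In both cases it is nonzero, see~\eqref{nonzero}. Hence
$$
u^N_{g,m_Rg}\,u^N_{00}\ne0,\quad\text{where } g=g_U.
$$
Apply~\eqref{quot} to the adjoint of this product and the $\cA$-set $K_Rg+N$. By Lemmas~\ref{sring} and~\ref{coset}, the image of this set under $\varphi$ is $C_Rg+N$. Thus $m_R\equiv c\pmod d$ for some $c\in C_R$. The kernel of the reduction $\mZ_{|R|}^*\to\mZ_d^*$ has order $|R|/d$, which is coprime to~$\ell$. This completes the proof.\qed

\section{Proof of Theorem~\ref{main}}\label{s7}

Only the ``only if'' part requires a proof. The two graphs have the same order, so we may assume that they are $\cay(G,X)$ and $\cay(G,X')$. Let $M(X)u=uM(X')$ for a magic unitary~$u$. Choose $y_0$ with $u_{0,y_0}\ne0$. Translations are automorphisms of the second graph, so we may replace $u_{xy}$ by $u_{x,y+y_0}$ and assume that $u_{00}\ne0$. By Lemma~\ref{sring}, the set $X$ is an $\cA$-set and $X'=X^\varphi$. In view of Theorem~\ref{lifting} it suffices to find a multiplier satisfying~\eqref{system}.

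Let $E=|\mZ_n^*|$. This number is divisible by $|\mZ_{|R|}^*|$ for every section~$R$. For each prime $\ell$ dividing $E$, let $E_\ell$ be the $\ell$-part of $E$, and choose an integer $\varepsilon_\ell$ such that
$$
\varepsilon_\ell\equiv1\pmod{E_\ell}\quad\text{and}\quad\varepsilon_\ell\equiv0\pmod{E/E_\ell}.
$$
Then $\sum_\ell\varepsilon_\ell\equiv1\pmod E$. Let $m^{(\ell)}$ be the multiplier given by Theorem~\ref{local}, and set
$$
m=\prod_\ell\bigl(m^{(\ell)}\bigr)^{\varepsilon_\ell}.
$$
Let $R$ be tight and $C_R=cK_R$. Raising to the power $\varepsilon_\ell$ takes every element of $\mZ_{|R|}^*$ of order coprime to $\ell$ to the identity. Therefore $(m_R^{(\ell)})^{\varepsilon_\ell}\in c^{\varepsilon_\ell}K_R$. Taking the product over all~$\ell$, we get $m_R\in cK_R=C_R$, as required.\qed

\section{Proof of Theorem~\ref{example}}\label{s8}

As in~\cite{AMR}, we encode in a pair of graphs an inconsistent linear system that has an operator solution. The solution comes from Mermin's pentagram~\cite{Mer}. We transfer it to the $4$-dimensional cube along a subdivision of~$K_5$, following Arkhipov~\cite{Ark}.

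\subsection{The graphs}
Let $(p_1,\ldots,p_4)=(2,3,5,7)$ and $(q_1,\ldots,q_4)=(11,13,17,19)$. Set
$$
B=\prod_{i=1}^4\mZ_{p_i},\qquad Q=\prod_{i=1}^4\mZ_{q_i},\qquad\chi(z)=\prod_{i=1}^4\chi_i(z_i)\quad(z\in Q),
$$
where $\chi_i$ is the Legendre symbol modulo~$q_i$. Exactly two of the $q_i$ are congruent to $3$ modulo~$4$, so $\chi(-z)=\chi(z)$. An \emph{$i$-line} is a coset of the $i$th factor of~$B$.

Given a function $b:B\to\{\pm1\}$, define an undirected graph $\Gamma_b$ on $B\times Q$. The vertices $(x,z)$ and $(x',z')$ are joined by an edge
\begin{itemize}
\item of type $0$ if $x=x'$ and $\chi(z'-z)=b(x)$,
\item of type $i\in\{1,2,3,4\}$ if $x$ and $x'$ are distinct points of an $i$-line and $z^{}_i=z'_i$.
\end{itemize}
The types are not part of the graph structure. Let $\Gamma$ be the graph corresponding to the constant function~$1$. It is a Cayley graph of the cyclic group $B\times Q$, whose order is as in the theorem. From now on $b$ denotes the function with $b(0)=-1$ and $b(x)=1$ for $x\ne0$. By Theorem~\ref{main}, the following two lemmas show that $\Gamma_b$ is not circulant, and so prove Theorem~\ref{example}.

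\begin{lemma}
The graphs $\Gamma$ and $\Gamma_b$ are not isomorphic.
\end{lemma}
\begin{proof}
Let us count the common neighbors of adjacent vertices $(x,z)$ and $(x',z')$ in either graph. For an edge of type $i\ge1$ they are the vertices $(x'',z'')$ such that $x''$ is a third point of the same $i$-line and $z''_i=z^{}_i$. Their number is $(p_i-2)|Q|/q_i$, which equals $0$, $3553$, $8151$ and $12155$ for $i=1,2,3,4$. For an edge of type $0$ all common neighbors lie in the fiber $\{x\}\times Q$. Set $d=z'-z$ and $\beta=\chi(d)$. Then their number is
$$
\frac14\sum_w\bigl(1+\beta\chi(w)\bigr)\bigl(1+\beta\chi(d-w)\bigr)=\frac14\Bigl(\prod_i(q_i-2)+3\Bigr)=6312,
$$
where $w$ runs over the elements of $Q$ with $w_i\ne0,d_i$ for all~$i$. Here we used that the sums of $\chi_i(w_i)$, $\chi_i(d_i-w_i)$ and $\chi_i(w_i)\chi_i(d_i-w_i)$ over $w_i\ne0,d_i$ are $-\chi_i(d_i)$, $-\chi_i(d_i)$ and $-\chi_i(-1)$, respectively.

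The five numbers are distinct, so any isomorphism $f:\Gamma\to\Gamma_b$ preserves the types. The edges of type $0$ form a graph whose components are the fibers, because every $d$ with $\chi(d)\ne0$ generates~$Q$. Hence $f$ induces a permutation $\bar f$ of $B$ that permutes the $i$-lines for each~$i$.

The vertices $(x,0)$ and $(x,1)$, where $1=(1,1,1,1)$, are adjacent in~$\Gamma$. Let $d(x)\in Q$ be the second coordinate of $f(x,1)-f(x,0)$. Then $\chi(d(x))=b(\bar f(x))$. Since edges of type $i$ are preserved, the $i$th coordinate of $d(x)$ is constant on every $i$-line. Let $\Delta=\bar f^{-1}(\{0,1\}^4)$. Every line meets $\Delta$ in $0$ or $2$ points. Thus
$$
-1=\prod_{x\in\Delta}b(\bar f(x))=\prod_{i=1}^4\prod_{x\in\Delta}\chi_i(d(x)_i)=1,
$$
a contradiction.
\end{proof}

\subsection{The magic unitary}
Let $X_j$ and $Z_j$, $j=1,2,3$, be the Pauli matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting on the $j$th factor of $(\mathbb C^2)^{\otimes3}$. Define $O_{ij}=O_{ji}$ by
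$$
O_{12}=X_1,\quad O_{13}=X_2,\quad O_{14}=X_3,\quad O_{34}=Z_1,\quad O_{24}=Z_2,\quad O_{23}=Z_3,
$$
and set $O_i=\prod_{j\ne i}O_{ij}$. The three factors of $O_i$ commute. The matrices
$$
O_1=X_1X_2X_3,\quad O_2=X_1Z_2Z_3,\quad O_3=Z_1X_2Z_3,\quad O_4=Z_1Z_2X_3
$$
also commute, and their product is~$-1$.

Identify the vertices of the cube $\{0,1\}^4$ with the subsets of $\{1,2,3,4\}$. Place $O_i$ on the edge joining $\varnothing$ and $\{i\}$, place $O_{ij}$ on the edge joining $\{i\}$ and $\{i,j\}$, and place the identity on all remaining edges. At every vertex the four matrices commute. Their product is $-1$ at $\varnothing$, and $1$ elsewhere. The mapping $B\to\{0,1\}^4$ that replaces each nonzero coordinate by $1$ takes every line onto an edge. Pulling back, we obtain self-adjoint involutions $O_i(x)$, $x\in B$, such that $O_i(x)$ is constant on $i$-lines, the four matrices $O_1(x),\ldots,O_4(x)$ commute, and
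\begin{equation}\label{opsol}
O_1(x)O_2(x)O_3(x)O_4(x)=b(x).
\end{equation}

\begin{lemma}
The graphs $\Gamma$ and $\Gamma_b$ are quantum isomorphic by means of a magic unitary whose entries are $8\times8$ matrices.
\end{lemma}
\begin{proof}
Fix a nonresidue $\nu_i$ modulo $q_i$ for each~$i$. For $\sigma\in\{\pm1\}^4$ let $\Pi_\sigma$ be the matrix of the permutation of $Q$ that multiplies $z_i$ by $\nu_i$ if $\sigma_i=-1$, and fixes $z_i$ otherwise. For $x\in B$ set
$$
E_\sigma(x)=\prod_{i=1}^4\frac{1+\sigma_iO_i(x)}2,\qquad u(x)=\sum_\sigma\Pi_\sigma\otimes E_\sigma(x).
$$
The $E_\sigma(x)$ are pairwise orthogonal projections with sum~$1$. So $u(x)$ is a magic unitary indexed by~$Q$, and the block diagonal matrix $u$ with blocks $u(x)$ is a magic unitary indexed by $B\times Q$. We verify~\eqref{qiso} block by block.

By~\eqref{opsol}, $E_\sigma(x)=0$ unless $\sigma_1\sigma_2\sigma_3\sigma_4=b(x)$. For such $\sigma$ the permutation $\Pi_\sigma$ multiplies $\chi$ by~$b(x)$. It is therefore an isomorphism between the subgraphs induced by $\Gamma$ and $\Gamma_b$ on the fiber over~$x$. This settles the diagonal blocks.

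Let $x\ne x'$. The $(x,x')$-blocks of both adjacency matrices are zero unless $x$ and $x'$ lie on an $i$-line for some~$i$. In that case both are equal to the matrix $N_i$ of the relation $z^{}_i=z'_i$. The matrix $N_i\Pi_\sigma=\Pi_\sigma N_i$ depends only on~$\sigma_i$; denote it by $N_{i,\sigma_i}$. Since $O_i(x)=O_i(x')$, we have
$$
N_i\,u(x')=\sum_{\tau=\pm1}N_{i,\tau}\otimes\frac{1+\tau O_i(x)}2=u(x)\,N_i,
$$
as required.
\end{proof}

\end{document}
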